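\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\title[Periodic Transonic Shocks from One Linear Estimate]{Periodic Strong Transonic Shocks in Divergent Nozzles from One Linear Estimate}
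\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Qu, Wang, Yu and Zhang on the existence and exponential stability of piecewise $C^1$ time--periodic transonic shock solutions of the quasi--one--dimensional full Euler equations. Subtracting a multiple of the shock displacement from the downstream perturbation removes the resonance between the shock and the acoustic waves. This yields one linear estimate in the maximum norm, and both theorems follow by applying it to differences of solutions. The restriction on the inlet Mach number in the original theorems is not needed.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Consider an ideal polytropic gas in a nozzle $0\le x\le L$ with cross section $a(x)>0$, where $a\in C^2([0,L])$. Its density, velocity and pressure $U=(\rho,u,p)^\top$ obey
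\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=-k\rho u,\\
&(\rho u)_t+(\rho u^2+p)_x=-k\rho u^2,\\
&(\rho E)_t+(\rho Eu+pu)_x=-k(\rho Eu+pu),
\end{aligned}\right.
\qquad k(x)=\frac{a'(x)}{a(x)}.
\end{equation}
Here $E=\frac{u^2}{2}+\frac{p}{(\gamma-1)\rho}$ with $\gamma\in(1,3)$, and the sound speed is $c=\sqrt{\gamma p/\rho}$. The nozzle is divergent, meaning that $k>0$ on $[0,L]$.

\begin{definition}\label{def}
A \emph{transonic shock solution} consists of a $C^1$ curve $x=\chi(t)\in(0,L)$, a supersonic solution $U_-$ of \eqref{euler} on its left and a subsonic solution $U_+$ on its right, each $C^1$ up to the boundary. Along the curve, the jumps satisfy the Rankine--Hugoniot conditions
\begin{equation}\label{RH}
[\rho u]=\chi'[\rho],\qquad [\rho u^2+p]=\chi'[\rho u],\qquad [\rho Eu+pu]=\chi'[\rho E],
\end{equation}
and the Lax inequalities $(u-c)_->\chi'>(u-c)_+$ and $(u+c)_+>\chi'$ hold.
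\end{definition}

The study of such flows goes back to Courant and Friedrichs \cite{CF}. For a supersonic inlet state $\tilde U_-(0)$, there is an open interval $I_p$ of exit pressures $\tilde p_+(L)$ for which a unique steady transonic shock solution exists \cite{Liu1,EGM}. We call it the background and denote its branches by $\tilde U_\pm(x)$ and its shock position by $\tilde x\in(0,L)$. Each branch is continued across $\tilde x$ as a steady solution. The stability of steady shocks was studied by Liu \cite{Liu2}, by Xin and Yin \cite{XY}, and, for isentropic shocks of any strength, by Rauch, Xie and Xin \cite{RXX}.

We impose the initial and boundary conditions
\begin{gather}
U(0,x)=U_0(x),\label{IC}\\
U(t,0)=\tilde U_-(0)+b_-(t),\qquad p(t,L)=\tilde p_+(L)+b_+(t),\label{BC}
\end{gather}
where $b=(b_-,b_+)$ is small and periodic:
\begin{equation}\label{data}
\|b\|_{C^1(\mathbb R_+)}\le\epsilon,\qquad b(t+\cT)=b(t).
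\end{equation}
Smooth solutions driven by periodic boundary data were constructed by Yuan \cite{Yuan} and Qu \cite{Qu}. Periodic transonic shocks were obtained by Zhang, Qu and Yu \cite{ZQY} for isothermal gas, by Qu, Wang, Yu and Zhang \cite{QWYZ} for \eqref{euler}, and by Qu and Wang \cite{QW} for the Euler--Poisson system. These three papers rest on a dissipation inequality at the shock, which leads to an upper bound on the inlet Mach number (in \cite{QWYZ}, for $\gamma\le\gamma_c\approx1.347$). Our purpose is to give a simpler proof of the results of \cite{QWYZ}.

\subsection{Main results}
Let $\tilde B=\frac12\tilde u_-^2(0)+\frac1{\gamma-1}\tilde c_-^2(0)$ be the Bernoulli constant. As in \cite{QWYZ}, we assume
\begin{equation}\label{slope}
\frac{a'(x)}{a(x)}\sqrt{(\gamma-1)\tilde B}<\cE\qquad\text{on }[0,L].
\end{equation}
The small constant $\cE>0$ is fixed in the proof and depends only on $\gamma$, $L$ and $\tilde U_-(0)$. The following are Theorems 1.1 and 1.2 of \cite{QWYZ}, without the upper bound on the Mach number.

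\begin{theorem}[Existence]\label{t1}
Let $\tilde u_-(0)>\tilde c_-(0)$ and $\tilde p_+(L)\in I_p$, and assume \eqref{slope}. There are $\epsilon_1,C_E>0$ with the following property. For every $\epsilon\in(0,\epsilon_1)$, every $\cT>0$ and every $b$ satisfying \eqref{data}, the problem \eqref{euler}, \eqref{BC} has a transonic shock solution $(U^{(\cT)},\chi^{(\cT)})$ on $\mathbb R_+\times[0,L]$ which is $\cT$--periodic in $t$ and satisfies
\begin{equation}\label{bound}
\|\chi^{(\cT)}-\tilde x\|_{C^1(\mathbb R_+)}+\sum_\pm\|U_\pm^{(\cT)}-\tilde U_\pm\|_{C^1(\Omega_\pm)}<C_E\epsilon .
\end{equation}
Here $\Omega_\pm$ are the closed regions on the two sides of the shock. In particular, the initial value $U^{(\cT)}(0,\cdot)$ that generates this solution obeys the same bound.
\end{theorem}

Initial data with a jump at $x_0$ are called \emph{compatible} if \eqref{RH}, \eqref{BC} and their first derivatives along the respective curves hold at $t=0$, for some values of $\chi'(0)$ and $\chi''(0)$ and with $U_t$ computed from \eqref{euler}.

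\begin{theorem}[Stability]\label{t2}
Under the same assumptions, there are $\epsilon_2\in(0,\epsilon_1)$ and $C_S,\sigma_0>0$ with the following property. Let $\epsilon\in(0,\epsilon_2)$ and $\cT>0$, let $b$ satisfy \eqref{data}, and let $U_0$ be compatible data with
\begin{equation}\label{init}
|x_0-\tilde x|+\|U_{0-}-\tilde U_-\|_{C^1([0,x_0])}+\|U_{0+}-\tilde U_+\|_{C^1([x_0,L])}\le\epsilon .
\end{equation}
Then \eqref{euler}, \eqref{IC}, \eqref{BC} has a global transonic shock solution $(U,\chi)$ with $\chi(0)=x_0$, and for all $t\ge0$,
\begin{equation}\label{decay}
\sum_\pm\|(U_\pm-U_\pm^{(\cT)})(t,\cdot)\|_{C^0}+\sum_{j=0}^1\big|\partial_t^j(\chi-\chi^{(\cT)})(t)\big|\le C_S\epsilon e^{-\sigma_0t}.
\end{equation}
Each norm is taken over the interval on which both functions are defined.
\end{theorem}

\begin{corollary}\label{cor}
For small $\epsilon$, only one $\cT$--periodic solution satisfies \eqref{bound}.
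\end{corollary}

\begin{remark}
The decay factor is written in \cite{QWYZ} as $\zeta^{\lfloor t/\cT_0\rfloor}$; this form follows from \eqref{decay} with $\zeta=e^{-\sigma_0\cT_0}$. Compatibility is left implicit there and is stated in the sequel \cite{QW}. It is necessary for a solution in the sense of Definition \ref{def} to exist.
\end{remark}

\begin{remark}
In \cite{QWYZ} the condition on $\cE$ is written as $\cE\ll1$. The proof there needs $C\cE$ to be small, with $C$ depending on the inlet state and on the time the waves take to cross the nozzle, so the threshold depends on these data as ours does. Indeed, the scaling $(t,\rho,u,p)\mapsto(t/\nu,\rho,\nu u,\nu^2p)$ preserves \eqref{euler} and multiplies the left side of \eqref{slope} by $\nu$. A threshold independent of the inlet state would therefore cover every divergent nozzle. That case is left open in \cite{QWYZ} and is not treated here.
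\end{remark}

\subsection{Outline of the proof}
An acoustic wave is reflected at the exit with coefficient $-1$, and at the shock with a coefficient of modulus less than one. The difficulty is that a displacement $\eta$ of the shock also emits a wave, of size $k(\tilde x)\eta$. Since $\eta$ relaxes only at a rate of order $k(\tilde x)$, this wave is as large as the others. In \cite{QWYZ} it is added to the reflected wave in absolute value, and the total has to be shown to be smaller than the incident wave.

We remove this term by subtracting $k(\tilde x)\eta\,\be$ from the downstream perturbation, where $\be$ is a suitable constant vector with no pressure component. The exit condition is unchanged, and the only cost is an interior source $k(\tilde x)\eta'\be$, which is small. Three signs in the shock relations then give a linear estimate, and hence a bound for the difference of any two small solutions. Comparing a solution with the background gives its $C^0$ bound. Comparing it with its own time translates gives the $C^1$ bound, the uniform continuity of the derivatives, and convergence to a periodic solution. Thus we need no iteration scheme, no theory of periodic ODEs, no separate construction of the supersonic flow and no separate estimate for stability. Beyond the background flow and the normal shock relations, the only result quoted is local existence.

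Several ingredients are borrowed. Estimates along characteristics with dissipative reflections go back to Greenberg and Li \cite{GL}; see also \cite{Li}. The shock is fixed by a change of coordinates as in \cite{RXX}, and the state behind it is parametrized by the shock speed as in \cite{ZQY}. The pressure component of Lemma \ref{signs} is the relaxation law for a shock in a diffuser, known in engineering \cite{CR}. Obtaining a periodic solution as a limit of translates of a stable one is Serrin's method \cite{Serrin}. What we add is the subtraction above and the reduction of all other steps to the resulting estimate.

Section \ref{s2} reformulates the problem, and Section \ref{s3} proves the linear estimate. Theorems \ref{t1} and \ref{t2} are deduced in Sections \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}
Constants denoted by $K$ depend only on $\gamma$, $L$ and $\tilde U_-(0)$. Constants denoted by $C$ may also depend on $a$ and $\tilde x$, but not on the perturbations, on $\cT$ or on the length of a time interval. Put
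\[
\kappa=k(\tilde x)>0,\qquad \bar k=\max k .
\]
By the choice of $\cE$ in \eqref{slope}, we may assume that $\bar k\le1$ and that $K\bar k\le\frac12$ for finitely many constants $K$. The components of a vector $W\in\mathbb R^3$ are written $W_\rho,W_u,W_p$.

\subsection{Shock relations and the background}
For $C^1$ solutions, \eqref{euler} reads $U_t+A(U)U_x=kf(U)$ with
\[
A=\begin{pmatrix}u&\rho&0\\0&u&1/\rho\\0&\gamma p&u\end{pmatrix},\qquad f=-\begin{pmatrix}\rho u\\0\\\gamma pu\end{pmatrix}.
\]
The eigenvalues $\lambda_1=u-c$, $\lambda_2=u$, $\lambda_3=u+c$ have the left eigenvectors
\begin{equation}\label{eig}
\ell_1=(0,-\rho c,1),\qquad \ell_2=(-c^2,0,1),\qquad \ell_3=(0,\rho c,1).
\end{equation}
Near the background shock, \eqref{RH} is equivalent to the normal shock relations $U_+=H(U_-,\chi')$ (see \cite{CF}), where
\begin{equation}\label{H}
\begin{gathered}
H_p(U,v)=p+\frac{2\rho}{\gamma+1}\big((u-v)^2-c^2\big),\\
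H_u(U,v)=u-\frac{2}{\gamma+1}\Big(u-v-\frac{c^2}{u-v}\Big),\qquad H_\rho(U,v)=\frac{\rho(u-v)}{H_u(U,v)-v}.
\end{gathered}
\end{equation}
Fix closed balls $\mathcal U_-$ about $\tilde U_-(0)$ and $\mathcal U_+$ about $H(\tilde U_-(0),0)$, in which $\rho,p>0$ and, respectively, $u>c$ and $0<u<c$. The background satisfies
\[
\tilde U_\pm'=k\,(A^{-1}f)(\tilde U_\pm),\qquad \tilde U_+(\tilde x)=H(\tilde U_-(\tilde x),0).
\]
Hence, for small $\bar k$, both branches extend to $[0,L]$ with values in the interior of $\mathcal U_\pm$, and $|\tilde U_\pm'|\le K\bar k$.

\subsection{Fixing the shock}
Let $I_-=[0,\tilde x]$, $I_+=[\tilde x,L]$ and $\phi(y)=\frac{y(L-y)}{\tilde x(L-\tilde x)}$. We set
\begin{equation}\label{change}
\xi=\chi-\tilde x,\qquad x=y+\xi(t)\phi(y),\qquad V(t,y)=U_\pm(t,x)-\tilde U_\pm(x)\quad\text{for }y\in I_\pm .
\end{equation}
Write $\bV=(V,\xi,\xi')$, and let $\|\cdot\|$ be the supremum norm in $y$ over both intervals. The subscripts $l$ and $r$ denote traces at $y=\tilde x$ from the left and from the right, and $\Gamma V=(V(t,0),V_p(t,L))$. The problem becomes
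\begin{equation}\label{NL}
V_t+\cA(y,\bV)V_y=g(y,\bV),\qquad V_r=G(\bV_l),\qquad \Gamma V=b.
\end{equation}
Here, with $\tilde U=\tilde U_\pm(x)$ and $U=\tilde U+V$,
\begin{gather*}
\cA=\frac{A(U)-\xi'\phi\,\mathrm{Id}}{1+\xi\phi'},\qquad g=k(x)\big(f(U)-A(U)A(\tilde U)^{-1}f(\tilde U)\big),\\
G(V,\xi,\xi')=H\big(\tilde U_-(\tilde x+\xi)+V,\xi'\big)-\tilde U_+(\tilde x+\xi).
\end{gather*}
These functions are $C^1$ and do not depend explicitly on $t$. We write $D$ for the derivative in $\bV$. Since $g=0$ whenever $V=0$, we have
\[
Dg(y,0)(W,\eta,\eta')=\cB(y)W,\qquad |\cB|\le K\bar k .
\]

Call a solution of \eqref{NL} \emph{small} if $\|\bV(t)\|+\|V_y(t)\|\le\delta$ at all times. The number $\delta>0$ depends on the nozzle and the background, and will be decreased once more in Section \ref{s33}. The equation gives $\|V_t\|\le C\delta$. So we can choose $\delta$ such that every small solution has the following properties.
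\begin{enumerate}
\item[(i)] We have $|\xi\phi'|\le\frac12$, $U\in\mathcal U_\pm$ and $|U_t|+|U_y|\le K\bar k$, with $U$ regarded as a function of $(t,y)$.
\item[(ii)] The eigenvalues $\Lambda_i=(\lambda_i(U)-\xi'\phi)/(1+\xi\phi')$ of $\cA$ satisfy $1/K\le|\Lambda_i|\le K$. All are positive except $\Lambda_1$ on $I_+$.
\end{enumerate}
In particular $\cA$ is invertible, the Lax inequalities hold, and a small solution defines a transonic shock solution through \eqref{change}. The left eigenvectors of $\cA$ are the $\ell_i(U)$.

\subsection{Local solutions}
We use the classical local theory of mixed and free boundary problems in the following form.

\begin{lemma}[Li and Yu \cite{LY}]\label{local}
Let $b\in C^1$, and let $U_0$ be compatible data with $\rho,p>0$. Suppose that $U_0$ is $C^1$ with $u>c$ on $[0,x_0]$, that it is $C^1$ with $0<u<c$ on $[x_0,L]$, and that its jump at $x_0\in(0,L)$ satisfies the Lax inequalities. Then for some $T>0$ the problem \eqref{euler}, \eqref{IC}, \eqref{BC} has a unique transonic shock solution on $[0,T]$.
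\end{lemma}

No lower bound for $T$ and no estimate of this solution will be needed.

\section{Dissipation at the Shock Boundary}\label{s3}

\subsection{The linearized shock condition}

\begin{lemma}\label{signs}
There are a matrix $\mathsf M$, vectors $\bn,\be$ and a number $\beta$, all bounded by $K$, such that
\begin{equation}\label{DG}
DG(0)(W,\eta,\eta')=\mathsf MW+(\eta'+\beta\kappa\eta)\,\bn+\kappa\eta\,\be ,
\end{equation}
where $e_p=0$ and each of $-n_p$, $n_u$ and $\beta$ is at least $1/K$.
\end{lemma}

\begin{proof}
In this proof $U_l,U_r$ are the background states at the shock, and $m=\rho_lu_l=\rho_ru_r$. Put $\mathsf M=\partial_UH(U_l,0)$ and $\bn=\partial_vH(U_l,0)$. By \eqref{H},
\[
n_p=-\frac{4m}{\gamma+1},\qquad n_u=\frac2{\gamma+1}\Big(1+\frac{c_l^2}{u_l^2}\Big).
\]
Next, $\partial_\xi G(0)=\kappa\bd$, where $\bd=\mathsf M(A^{-1}f)(U_l)-(A^{-1}f)(U_r)$ is bounded by $K$. To find $d_p$, write $H_p(U,0)=\frac2{\gamma+1}(\rho u^2+p)-p$ and use the steady equations
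\[
(\rho u^2+p)'=-k\rho u^2,\qquad p'=-k\,\frac{(\rho u)^2c^2}{\rho u^2-\gamma p}.
\]
Let $\Delta=\rho_lu_l^2-\gamma p_l>0$. Across the shock, $\rho u^2+p$ is continuous and $p$ increases by $2\Delta/(\gamma+1)$, so $\rho_ru_r^2-\gamma p_r=-\Delta$. Hence
\[
d_p=-\frac{2mu_l}{\gamma+1}-\frac{m^2(c_r^2-c_l^2)}{\Delta}.
\]
Since $\frac12u^2+\frac1{\gamma-1}c^2$ is continuous across the shock and $0<u_r<u_l$, we have $c_r>c_l$. Therefore $\beta:=d_p/n_p\ge u_l/2$, and we take $\be=\bd-\beta\bn$.
\end{proof}

\subsection{The linear estimate}
Let $\sigma_0=\beta\kappa/2$. For $0\le\sigma\le\sigma_0$ and functions on a time interval $[0,T]$, put
\[
\nn{F}=\sup_{0\le t\le T}e^{\sigma t}\|F(t)\| .
\]

\begin{proposition}\label{linear}
There are $\mu,C>0$, independent of $T$ and $\sigma$, with the following property. Let $\bV$ be a small solution on $[0,T]$. Let $W$ be $C^1$ on each $[0,T]\times I_\pm$, let $\eta\in C^1([0,T])$, and suppose that $\bW=(W,\eta,\eta')$ satisfies
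\begin{equation}\label{L}
\begin{gathered}
W_t+\cA(y,\bV)W_y=\cB W+P\bW+F,\\
W_r=DG(0)\bW_l+Q\bW_l+F_s,\qquad \Gamma W=F_b,
\end{gathered}
\end{equation}
where the matrices $P(t,y)$ and $Q(t)$ are bounded by $\mu$. Then
\[
\nn{\bW}\le C\cD,\qquad\text{where }\ \cD=\|\bW(0)\|+\nn{F}+\nn{F_s}+\nn{F_b}.
\]
\end{proposition}

\begin{proof}
It suffices to treat $P=Q=0$. In general, including $P\bW$ and $Q\bW_l$ in $F$ and $F_s$ adds at most $2C\mu\nn{\bW}$ to the right side, and this is absorbed if $\mu=1/(4C)$.

\smallskip\noindent\textbf{Step 1. Transport.}
Let $Z$ be a $C^1$ function on $[0,T]\times I_-$ or on $[0,T]\times I_+$, and put $z_i=\ell_i(U)Z$, so that $|Z|\le K\max_i|z_i|$. Along a characteristic $dy/dt=\Lambda_i$,
\[
\frac{d}{dt}\big(e^{\sigma t}z_i\big)=e^{\sigma t}\Big(\sigma z_i+\frac{d\ell_i}{dt}Z+\ell_i(Z_t+\cA Z_y)\Big),
\]
and $\sigma+|d\ell_i/dt|\le K\bar k$ by (i). Let $y_i$ be the left end of the interval if $\Lambda_i>0$, and the right end otherwise. By (ii), a backward characteristic reaches $y=y_i$ or $t=0$ within time $K$. Thus
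\begin{equation}\label{transport}
\nn{z_i}\le\nn{z_i(\cdot,y_i)}+K\big(\|Z(0)\|+\bar k\nn{Z}+\nn{Z_t+\cA Z_y}\big).
\end{equation}

\smallskip\noindent\textbf{Step 2. The supersonic region.}
Take $Z=W$ on $I_-$. All three $y_i$ equal $0$, where $W$ is prescribed, so \eqref{transport} gives $\nn{Z}\le K\cD+K\bar k\nn{Z}$. As $K\bar k\le\frac12$, we get $\nn{W|_{I_-}}\le K\cD$.

\smallskip\noindent\textbf{Step 3. Removing the shock displacement.}
On $I_+$ take
\[
Z=W-\kappa\eta\,\be,\qquad q=\eta'+\beta\kappa\eta .
\]
By \eqref{DG} and Step 2,
\begin{equation}\label{trace}
\nn{Z_r-q\bn}=\nn{\mathsf MW_l+F_s}\le K\cD .
\end{equation}
In particular $\nn{q}\le K(\nn{Z}+\cD)$. Since $\sigma\le\beta\kappa/2$, the formula
\[
\eta(t)=e^{-\beta\kappa t}\eta(0)+\int_0^te^{-\beta\kappa(t-s)}q(s)\,ds
\]
gives $\nn{\eta}\le|\eta(0)|+\frac{2}{\beta\kappa}\nn{q}$. Hence
\begin{equation}\label{eta}
\kappa\nn{\eta}+\nn{\eta'}\le K(\nn{Z}+\cD).
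\end{equation}
Now $Z_t+\cA Z_y=\cB(Z+\kappa\eta\,\be)-\kappa\eta'\be+F$. By \eqref{eta} and $\kappa\le\bar k$,
\begin{equation}\label{source}
\nn{Z_t+\cA Z_y}\le KR,\qquad\text{where }\ R=\bar k\nn{Z}+\cD .
\end{equation}

\smallskip\noindent\textbf{Step 4. The reflections.}
Because $n_p$ and $n_u$ have opposite signs, \eqref{eig} gives, for all states in $\mathcal U_+$,
\[
\frac{|\ell_3\bn|}{|\ell_1\bn|}=\frac{\big||n_p|-\rho c\,n_u\big|}{|n_p|+\rho c\,n_u}\le\theta<1,\qquad \frac{|\ell_2\bn|}{|\ell_1\bn|}\le K,
\]
with $1/(1-\theta)\le K$. Together with \eqref{trace}, this bounds $z_3$ and $z_2$ at the shock in terms of $z_1$. At the exit, $z_1+z_3=2Z_p=2W_p$ is prescribed, because $e_p=0$. So \eqref{transport} and \eqref{source} yield
\[
\nn{z_1}\le\nn{z_3}+KR,\qquad \nn{z_3}\le\theta\nn{z_1}+KR,\qquad \nn{z_2}\le K\nn{z_1}+KR .
\]
It follows that $\nn{Z}\le KR=K\bar k\nn{Z}+K\cD$. As $K\bar k\le\frac12$, we get $\nn{Z}\le K\cD$. With \eqref{eta} and Step 2, this gives $\nn{\bW}\le K\kappa^{-1}\cD$.
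\end{proof}

The constant $\cE$ is now fixed.

\subsection{The difference of two solutions}\label{s33}
Let $\bV$ and $\bV^*$ be small solutions with boundary data $b$ and $b^*$. Subtracting their equations shows that $\bW=\bV^*-\bV$ solves \eqref{L} with $F=0$, $F_s=0$, $F_b=b^*-b$ and
\begin{equation}\label{PQ}
P\bW=\big(\overline{Dg}-Dg(y,0)\big)\bW-\big(\overline{D\cA}\,\bW\big)V_y^*,\qquad Q=\overline{DG}-DG(0).
\end{equation}
A bar denotes the average over the segment from $\bV$ to $\bV^*$, or between their left traces in the case of $G$. Both $P$ and $Q$ tend to zero uniformly as $\delta\to0$. We fix $\delta$ so that they are bounded by $\mu$. Proposition \ref{linear} then gives, for $0\le\sigma\le\sigma_0$,
\begin{equation}\label{compare}
\nn{\bV^*-\bV}\le C\big(\|\bV^*(0)-\bV(0)\|+\nn{b^*-b}\big).
\end{equation}
A time translate of a small solution is a small solution with translated boundary data. So any initial time may replace $0$, both here and in Proposition \ref{linear}.

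\section{Existence of the Time--periodic Solution}\label{s4}

\subsection{Global solutions}

\begin{proposition}\label{global}
Let $\epsilon$ be sufficiently small. Suppose that $\|b\|_{C^1(\mathbb R_+)}\le\epsilon$, that $b'$ is uniformly continuous, and that the initial data are compatible and satisfy \eqref{init}. Then \eqref{NL} has a small solution with these data for all $t\ge0$, and
\begin{equation}\label{C1}
\|\bV(t)\|+\|\bV_t(t)\|+\|V_y(t)\|\le C\epsilon .
\end{equation}
Moreover, $t\mapsto\bV_t(t)$ is uniformly continuous for the norm $\|\cdot\|$.
\end{proposition}

\begin{proof}
The speed $\xi'=[\rho u]/[\rho]$ is a $C^1$ function of $(\xi,V_l,V_r)$ that vanishes at the origin. So the local solution of Lemma \ref{local} has $\xi\in C^2$, and \eqref{C1} holds at $t=0$ by \eqref{init} and the equation. Let $T^*\in(0,\infty]$ be the supremum of the times up to which the solution exists and is small. We work on $[0,T^*)$ and write $\partial^h\bV(t)=(\bV(t+h)-\bV(t))/h$.

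\smallskip\noindent\textbf{Step 1. The $C^1$ bound.}
Apply \eqref{compare} with $\sigma=0$. The choice $\bV^*=0$ gives $\|\bV(t)\|\le C\epsilon$. The choice $\bV^*=\bV(\cdot+h)$ with $h>0$ gives
\[
\|\partial^h\bV(t)\|\le C\big(\|\partial^h\bV(0)\|+\epsilon\big),
\]
and letting $h\to0$ we find $\|\bV_t(t)\|\le C\epsilon$. Since
\begin{equation}\label{Vy}
V_y=\cA^{-1}(g-V_t),
\end{equation}
the bound \eqref{C1} holds on $[0,T^*)$. We take $\epsilon$ so small that its right side is at most $\delta/2$.

\smallskip\noindent\textbf{Step 2. Uniform continuity.}
By Step 1, the modulus
\[
\varpi(\tau)=\sup\big\{\|\bV_t(t)-\bV_t(s)\|:\ s,t\in[0,T^*),\ |t-s|\le\tau\big\}
\]
is finite. Let $0<|h|\le\tau<T^*$, and let $h'$ lie strictly between $0$ and $h$. Let $J$ be the interval of those $t$ for which $t$ and $t+h$ belong to $[0,T^*)$. Below, $o(1)$ denotes a quantity that may depend on the solution and tends to zero with $\tau$, uniformly in $t$, $h$ and $h'$.

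Denote by $P_h,Q_h$ the matrices \eqref{PQ} for $\bV^*=\bV(\cdot+h)$. The principal coefficient $\cA(y,\bV)$ in \eqref{L} does not depend on $h$. Hence $\bW=\partial^h\bV-\partial^{h'}\bV$ solves \eqref{L} on $J$ with $P=P_h$, $Q=Q_h$ and
\[
F=(P_h-P_{h'})\partial^{h'}\bV,\qquad F_s=(Q_h-Q_{h'})\partial^{h'}\bV_l,\qquad F_b=\partial^hb-\partial^{h'}b .
\]
By \eqref{C1} and \eqref{Vy}, between the times $t+h'$ and $t+h$ the function $\bV$ changes by at most $C\tau$, and $V_y$ changes by at most $C(\varpi(\tau)+\tau)$. Since $Dg$, $D\cA$ and $DG$ are uniformly continuous, \eqref{PQ} gives
\[
|P_h-P_{h'}|+|Q_h-Q_{h'}|\le C\varpi(\tau)+o(1).
\]
Also $\|\partial^{h'}\bV\|\le C\epsilon$, and $F_b=o(1)$ because $b'$ is uniformly continuous. At the left end of $J$, both difference quotients are averages of $\bV_t$ over subintervals of $[0,\tau]$, so $\|\bW\|=o(1)$ there.

Apply Proposition \ref{linear} with $\sigma=0$ on compact initial segments of $J$, and let $h'\to0$. The result is
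\[
\|\partial^h\bV(t)-\bV_t(t)\|\le C\epsilon\,\varpi(\tau)+o(1)\qquad(t\in J).
\]
We use this for $(t,h)$ and for $(t+h,-h)$. Since $\partial^h\bV(t)=\partial^{-h}\bV(t+h)$, we obtain $\varpi(\tau)\le2C\epsilon\,\varpi(\tau)+o(1)$. For small $\epsilon$, it follows that $\varpi(\tau)\to0$ as $\tau\to0$.

\smallskip\noindent\textbf{Step 3. Continuation.}
Suppose that $T^*<\infty$. By Steps 1 and 2 and by \eqref{Vy}, the functions $\bV$, $\bV_t$ and $V_y$ converge uniformly as $t\to T^*$. So the solution is $C^1$ up to $T^*$, its value there is compatible, and it still has size at most $\delta/2$. Lemma \ref{local} continues it as a small solution beyond $T^*$, a contradiction.
\end{proof}

\subsection{The periodic limit}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix a smooth function $\psi(t)$ that vanishes near $0$ and equals $1$ for $t\ge1$. The background is compatible with the boundary data $\psi b$. Moreover $\|\psi b\|_{C^1}\le C\epsilon$, and $(\psi b)'$ is uniformly continuous because $b$ is periodic. Let $\bV$ be the solution given by Proposition \ref{global} for these data, and let $\varpi$ be the modulus of continuity of $\bV_t$.

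For $j\in\mathbb N$, the translate $\bV^j=\bV(\cdot+j\cT)$ has the same boundary data as $\bV$ for $t\ge1$. By \eqref{compare} with $\sigma=\sigma_0$ and initial time $1$,
\[
\|\bV(t+j\cT)-\bV(t)\|\le C\epsilon e^{-\sigma_0t}\qquad(t\ge1,\ j\in\mathbb N).
\]
So the sequence $\bV^j$ is uniformly Cauchy on $t\ge0$. For every $h>0$ we have $\|\bV^j_t-\partial^h\bV^j\|\le\varpi(h)$, and thus
\[
\sup_t\|\bV^i_t-\bV^j_t\|\le2\varpi(h)+\frac2h\sup_t\|\bV^i-\bV^j\| .
\]
Letting $i,j\to\infty$ and then $h\to0$ shows that $\bV^j_t$ is uniformly Cauchy. By \eqref{Vy}, so is $V^j_y$.

Hence $\bV^j$ converges in $C^1$ to a small solution $\bV^{(\cT)}$ of \eqref{NL} with boundary data $b$, which satisfies \eqref{C1}. It is $\cT$--periodic, because $\bV^j(\cdot+\cT)=\bV^{j+1}$. Undoing \eqref{change} gives a periodic transonic shock solution, and \eqref{bound} follows from \eqref{C1} by the chain rule. Neither $\epsilon_1$ nor $C_E$ depends on $\cT$.
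\end{proof}

\section{Stability of the Time--periodic Solution}\label{s5}

\begin{proof}[Proof of Theorem \ref{t2}]
Proposition \ref{global} provides a global small solution $\bV$ with the given data. It has the same boundary data as $\bV^{(\cT)}$, so \eqref{compare} gives
\[
\|\bV(t)-\bV^{(\cT)}(t)\|\le C\epsilon e^{-\sigma_0t}.
\]
This includes the required bounds for the position and the speed of the shock. Now let $x$ lie on the same side of both shocks, and write $x=y+\xi\phi(y)=y^*+\xi^{(\cT)}\phi(y^*)$. Then $y$ and $y^*$ lie in the same interval $I_\pm$, and $|y-y^*|\le C|\xi-\xi^{(\cT)}|$ by (i). Since $V_y^{(\cT)}$ is bounded,
\[
|U(t,x)-U^{(\cT)}(t,x)|=|V(t,y)-V^{(\cT)}(t,y^*)|\le C\|\bV(t)-\bV^{(\cT)}(t)\|,
\]
which proves \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For small $\epsilon$, any two periodic solutions satisfying \eqref{bound} are small. Their difference is periodic and tends to zero by \eqref{compare}, so it vanishes.
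\end{proof}

\end{document}
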